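\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gtwo}{\mathrm G_2}
\newcommand{\D}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\title[Coupled $\mathrm{SU}(3)$-structures]{Coupled $\mathrm{SU}(3)$-structures on simply connected 6-manifolds}
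\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a closed simply connected $6$-manifold admits a coupled $\SU(3)$-structure if and only if it is spin. The main tool is a surgery theorem for quasi-K\"ahler structures whose fundamental form has nowhere vanishing differential. Its local model is a rotation of a Sasaki--Einstein $\SU(2)$-structure through a variable angle. Consequently, every closed simply connected spin $6$-manifold is the link of a closed $\Gtwo$-cone. We also obtain coupled structures on the twistor space of every closed oriented $4$-manifold.
\end{abstract}
\maketitle

\section{Introduction}

An $\SU(3)$-structure on a $6$-manifold, with fundamental form $\omega$ and complex volume form $\psi_++i\psi_-$, is called \emph{coupled} if
\[
\dd\omega=c\,\psi_+
\]
for a nonzero constant $c$. The name comes from Salamon \cite{Sal}, and we refer to \cite{FR} for a survey. A coupled structure is half-flat and quasi-K\"ahler. After rescaling so that $c=3$, the condition says that the $\Gtwo$-structure
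\[
r^2\,\dd r\wedge\omega+r^3\psi_+
\]
on the Riemannian cone is closed. It is also the torsion condition found by L\"ust and Tsimpis for supersymmetric $\mathrm{AdS}_4$ compactifications of type IIA supergravity with $\SU(3)$-structure \cite{LT}.

A manifold with an $\SU(3)$-structure is spin. No further obstruction to a coupled structure is known, yet the closed examples in the literature come from special constructions. They include nearly K\"ahler manifolds, among them the inhomogeneous ones of \cite{FH}, locally homogeneous spaces \cite{KLT,MS,FR}, torus bundles over hyperk\"ahler surfaces \cite{LT}, and twistor spaces of half-conformally flat Einstein $4$-manifolds \cite{Tom,Xu}. The search for more examples has led to toric methods \cite{LLT,Lar} and, most recently, to quotients of $3$-Sasakian orbifolds \cite{PT}, which in the regular case recover $\CP^3$ and the flag manifold. To our knowledge, no existence theorem is available for a class of manifolds defined by topology alone. This is in contrast with closed $\mathrm{SL}(3,\C)$-structures and coclosed $\Gtwo$-structures, which obey an $h$-principle \cite{Don,CN}.

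The purpose of this paper is to solve the existence problem for simply connected manifolds. We call a $2$-form \emph{definite} if it is the fundamental form of a quasi-K\"ahler structure and its differential vanishes nowhere. Our main result is as follows.

\begin{theorem}\label{thm:main}
For a closed simply connected $6$-manifold $M$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $M$ is spin;
\item $M$ carries a definite $2$-form;
\item $M$ carries a coupled $\SU(3)$-structure.
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to $S^2\times S^4$, to all connected sums of copies of $S^3\times S^3$, and to the manifold underlying any simply connected Calabi--Yau threefold. The homology is allowed to have torsion.

The construction starts from an idea of Cappelletti-Montano and De Nicola \cite{CMDN}. They rotate the horizontal forms of a Sasaki--Einstein $\SU(2)$-structure through a constant angle, and rescale the characteristic and horizontal directions separately. For suitable scales the cone is quasi-K\"ahler but not almost K\"ahler, and this gives quasi-contact metric structures that are not contact metric. We let the angle vary along the cone. Definiteness then becomes a scale-invariant differential inequality, which leaves enough room to bend a nearly flat cone into a cylinder. This is the neck needed for a connected sum. The same rotation can be performed around a submanifold, provided that the submanifold is \emph{isotropic}, that is, $\omega$ pulls back to zero on it.

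\begin{theorem}\label{thm:surgery}
Let $\omega$ be a definite form on a closed, possibly disconnected, $6$-manifold $M$. Let $D$ be a compact manifold of dimension $k\in\{1,2,3\}$ with boundary $\Sigma$, put $m=7-k$, and let $e\colon\Sigma\times\R^m\to M$ be an embedding such that $e(\Sigma\times\{0\})$ is isotropic. Suppose that the spin structure determined by $\omega$ extends over the trace $(M\times[-1,0])\cup_e(D\times B^m)$. Then
\[
M'=\bigl(M\setminus e(\Sigma\times\operatorname{int}B^m)\bigr)\cup(D\times S^{m-1})
\]
carries a definite form which equals $\omega$ outside $e(\Sigma\times B^m)$.
\end{theorem}

Here $B^m$ is the closed unit ball. Isotropy is automatic for $k\leq2$. For $k=3$ we need a supply of isotropic $2$-spheres, and we find them among the projective lines of the nearly K\"ahler $\CP^3$. Wall's classification \cite{Wall} then allows us to reach every closed simply connected spin $6$-manifold from copies of $\CP^3$.

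A definite form determines an $\SU(3)$-structure with $\dd\omega=f_\omega\psi_+$ for a positive function $f_\omega$. Surgery gives no control on this function, so a separate argument is needed to make it constant.

\begin{theorem}\label{thm:normalize}
If a closed $6$-manifold carries a definite form, then every smooth positive function on it equals $f_\omega$ for some definite form $\omega$. In particular, the manifold carries a coupled $\SU(3)$-structure.
\end{theorem}

These results have the following consequences.

\begin{corollary}\label{cor:main}
The class of closed $6$-manifolds admitting a coupled structure is closed under connected sums. It contains the twistor space of every closed oriented $4$-manifold, so every finitely presented group occurs as a fundamental group. If $M^6$ is closed, simply connected and spin, then $M$ is the link of a closed $\Gtwo$-cone and $S^1\times M$ carries a locally conformally closed $\Gtwo$-structure.
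\end{corollary}

Several of our tools are borrowed. The bending of the neck in stages is that of Gromov and Lawson for positive scalar curvature \cite{GL}, and isotropy plays the role it has in Eliashberg's attachment of Stein handles \cite{Eli}. The convexity condition on hypersurfaces that we use, and the convexity of tubes around submanifolds without calibrated tangent planes, are due to Harvey and Lawson \cite{HL}. The oscillations in the proof of Theorem~\ref{thm:normalize} follow Nash \cite{Nash}.

Surgery does not change the bordism class of a manifold over a classifying space, and our method leaves open the following question.
\begin{quote}
\emph{Does every closed spin $6$-manifold, in particular the torus $T^6$, admit a coupled $\SU(3)$-structure?}
\end{quote}

\section{Conventions and the quasi-K\"ahler condition}\label{sec:conventions}

Our model $\SU(3)$-structure on $\C^3$ is
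\[
\omega=\sum_j\dd x_j\wedge\dd y_j,\qquad
\psi_++i\psi_-=\dd z_1\wedge\dd z_2\wedge\dd z_3,\qquad
g=\omega(\cdot,J\cdot),
\]
and $\vol=\omega^3/6$. Given a unit vector $e_1$, put $e_2=Je_1$ and $H=\{e_1,e_2\}^\perp$. With $e^1,e^2$ the dual covectors,
\begin{equation}\label{eq:split}
\omega=e^1\wedge e^2+\omega_H,\qquad
\psi_+=e^1\wedge\beta_1-e^2\wedge\beta_2,\qquad
\psi_-=e^1\wedge\beta_2+e^2\wedge\beta_1,
\end{equation}
where $\omega_H,\beta_1,\beta_2$ are the K\"ahler forms of a quaternionic triple on $H$. For a $3$-form $\rho$ and an oriented $3$-plane $L$, we write $\rho(L)$ for the value of $\rho$ on an oriented orthonormal basis of $L$. The plane is \emph{special Lagrangian} if $\psi_+(L)=1$, and then $\omega|_L=0$.

An almost Hermitian structure is quasi-K\"ahler precisely when $\dd\omega$ has type $(3,0)+(0,3)$; see \cite{GH} or \cite[Lemma~2.2]{CMDN}. We may therefore restate the definition given in the Introduction.

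\begin{definition}
A $2$-form $\omega$ on a $6$-manifold is \emph{definite} if it belongs to an $\SU(3)$-structure such that $\dd\omega=f_\omega\psi_+$ for a positive function $f_\omega$.
\end{definition}

Given a nondegenerate $\omega$ and a $3$-form $\rho$, define a symmetric form $b_\rho$ and an endomorphism $K_\rho$ by
\[
\iota_X\rho\wedge\iota_Y\rho\wedge\omega=2b_\rho(X,Y)\vol,\qquad
\iota_X\rho\wedge\rho=\iota_{K_\rho X}\vol.
\]
By \cite[Section~2]{Hit}, $K_\rho^2=\lambda\Id$ for a scalar $\lambda$. If $\lambda<0$, then $\rho$ is the real part of a nonzero $(3,0)$-form for each of the complex structures $\pm K_\rho/\sqrt{-\lambda}$. The following consequence is standard.

\begin{lemma}\label{lem:definite}
A nondegenerate $2$-form $\omega$ is definite if and only if $\dd(\omega^2)=0$ and $b_{\dd\omega}$ is positive definite. In this case $\omega$ determines the $\SU(3)$-structure, and
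\begin{equation}\label{eq:f}
f_\omega^4=-\tfrac1{24}\tr K_{\dd\omega}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\dd\omega$. If $\rho=f\psi_+$, then \eqref{eq:split} gives $\omega\wedge\rho=0$, $b_\rho=f^2g$ and $K_\rho=-2f^2J$. This proves necessity and the last assertion.

Conversely, $\omega\wedge\rho=0$ implies $\iota_Y\rho\wedge\omega=\rho\wedge\iota_Y\omega$, and hence
\[
2b_\rho(X,Y)=\omega(K_\rho X,Y).
\]
If $b_\rho$ is positive definite, then $K_\rho$ has no real eigenvector, so $\lambda<0$. For $J=-K_\rho/\sqrt{-\lambda}$, the form $\omega(\cdot,J\cdot)=2b_\rho/\sqrt{-\lambda}$ is a metric, and $\rho$ is the real part of a nowhere vanishing $(3,0)$-form. Normalizing its length gives the required structure.
\end{proof}

Thus definiteness is an open condition on the $1$-jet of $\omega$, among forms with closed square. It can be tested against an auxiliary structure.

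\begin{lemma}\label{lem:slag}
Let $(\omega,\psi_+,\psi_-)$ be an $\SU(3)$-structure with $\dd(\omega^2)=0$. If $\dd\omega(L)>0$ for every special Lagrangian plane $L$, then $\omega$ is definite.
\end{lemma}

\begin{proof}
Fix a unit vector $e_1$ and write $\iota_{e_1}\dd\omega=\beta+e^2\wedge\zeta$, with $\beta$ and $\zeta$ forms on $H$. Then
\[
2b_{\dd\omega}(e_1,e_1)\vol=\beta\wedge\beta\wedge e^1\wedge e^2.
\]
Let $I$ be the complex structure on $H$ with K\"ahler form $\beta_1$. For a unit vector $v\in H$, the plane with basis $(e_1,v,Iv)$ is special Lagrangian, so $\beta(v,Iv)>0$. Hence $\beta$ tames $I$, and $\beta\wedge\beta$ is a positive multiple of $\beta_1^2=\omega_H^2$. Lemma~\ref{lem:definite} applies.
\end{proof}

\medskip
Now let $\varphi$ be a $\Gtwo$-structure on a $7$-manifold, with pointwise model
\begin{equation}\label{eq:G2}
\varphi=\dd t\wedge\omega+\psi_+,\qquad
*\varphi=\tfrac12\omega^2-\dd t\wedge\psi_-.
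\end{equation}
The $4$-forms $*\varphi$ fill an open set, and $\varphi$ depends smoothly on $*\varphi$ once the orientation is fixed. An oriented $3$-plane $L$ is \emph{associative} if $\varphi(L)=1$. For any orthonormal pair $v,w$ in such a plane, $(v,w,v\times w)$ is an oriented basis of it.

A hypersurface $S$ with unit normal $\nu$ inherits an $\SU(3)$-structure with
\[
\omega_S=(\iota_\nu\varphi)|_S,\qquad \psi_+=\varphi|_S,\qquad
\tfrac12\omega_S^2=(*\varphi)|_S.
\]
Its special Lagrangian planes are the associative planes tangent to $S$. In the torsion-free case, $\dd\omega_S$ is expressed by the second fundamental form in \cite{Cal} and \cite[Section~2.2]{Don}. Following \cite{HL}, we put $\D F=\dd(\iota_{\nabla F}\varphi)$ for a function $F$.

\begin{lemma}\label{lem:convex}
Suppose that $\dd{*\varphi}=0$, and let $S$ be a regular level set of $F$, with $\nu=\nabla F/|\nabla F|$. For every associative plane $L$ tangent to $S$,
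\begin{equation}\label{eq:DF}
\D F(L)=|\nabla F|\,\dd\omega_S(L).
\end{equation}
If these numbers are all positive, then $\omega_S$ is definite. Moreover, for a composite function $G(F_1,\dots,F_p)$ and any associative plane $L$,
\begin{equation}\label{eq:chain}
\D\bigl(G(F_1,\dots,F_p)\bigr)(L)
=\sum_aG_a\,\D F_a(L)+\sum_{a,b}G_{ab}\,\langle\dd F_a|_L,\dd F_b|_L\rangle.
\end{equation}
\end{lemma}

\begin{proof}
On $S$ we have $\iota_{\nabla F}\varphi=|\nabla F|\,\omega_S$, and $\omega_S|_L=0$. This gives \eqref{eq:DF}. Since $\omega_S^2$ is closed, the second assertion follows from Lemma~\ref{lem:slag}. Finally, evaluation on a basis $(v,w,v\times w)$ gives
\[
(\dd F_b\wedge\iota_{\nabla F_a}\varphi)(L)=\langle\dd F_a|_L,\dd F_b|_L\rangle,
\]
and \eqref{eq:chain} is the chain rule.
\end{proof}

\section{Rotations through a variable angle}\label{sec:rotation}

We first describe the model for the neck. Let $(\eta,\omega_1,\omega_2,\omega_3)$ be a Sasaki--Einstein $\SU(2)$-structure on a $5$-manifold. In the conventions of \cite{CMDN},
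\[
\dd\eta=-2\omega_3,\qquad \dd\omega_1=3\eta\wedge\omega_2,\qquad
\dd\omega_2=-3\eta\wedge\omega_1.
\]
Let $\alpha(s)$ and $r(s)>0$ be functions on an interval, with $r'=-\cos\alpha$. On the product with this interval, define
\begin{equation}\label{eq:rotation}
\omega=r\,\eta\wedge\dd s+r^2\chi,\qquad
\chi=\sin\alpha\,\omega_1-\cos\alpha\,\omega_3.
\end{equation}

\begin{proposition}\label{prop:rotation}
The form \eqref{eq:rotation} is definite wherever $0<\alpha\leq\pi/2$ and
\begin{equation}\label{eq:bend}
r\alpha'<2\sin\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta=\cos\alpha\,\omega_1+\sin\alpha\,\omega_3$. The structure equations give
\[
\dd\omega=3r^2\sin\alpha\;\eta\wedge\omega_2-r(2\sin\alpha-r\alpha')\,\dd s\wedge\beta.
\]
The triple $(\chi,\omega_2,\beta)$ is a rotation of $(-\omega_3,\omega_2,\omega_1)$, so it is quaternionic. Choose positive scales $p,q$ with
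\[
pq=r,\qquad \frac pq=\frac{3r\sin\alpha}{2\sin\alpha-r\alpha'}.
\]
Then \eqref{eq:split}, with $e^1=p\eta$, $e^2=q\,\dd s$ and $(\omega_H,\beta_1,\beta_2)=r^2(\chi,\omega_2,\beta)$, defines an $\SU(3)$-structure with $\dd\omega=(3\sin\alpha/p)\,\psi_+$.
\end{proof}

For constant $\alpha\in(0,\pi/2)$, the form \eqref{eq:rotation} is a constant multiple of the fundamental form of the cone in \cite{CMDN} with parameter $\mu=-\tan\alpha$. The equality $p^2=\frac32r^2$ is then the relation between the two scales found there. The value $\alpha=0$ gives the K\"ahler cone, and $\alpha=\pi/2$ gives a cylinder. A variable angle also occurs in the nearly K\"ahler sine cone \cite{FIMU}.

The inequality \eqref{eq:bend} is invariant under dilations. It therefore allows $\alpha$ to increase from any positive value to $\pi/2$ before $r$ reaches zero.

For the round $S^5$, the form \eqref{eq:rotation} is $\omega_S$ for a hypersurface of revolution $S\subset\R\times\C^3$. Its profile $(t(s),r(s))$ satisfies $t'=\sin\alpha$, and its normal is $\cos\alpha\,\partial_t+\sin\alpha\,\partial_r$. Rotating the horizontal forms thus amounts to tilting the normal of a hypersurface. This description makes sense around any submanifold, and we use it in the next section.

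\section{Surgery along isotropic submanifolds}\label{sec:surgery}

We keep the notation of Theorem~\ref{thm:surgery}. Choose a collar $\Sigma\times[0,1)\subset D$ with coordinate $t$, and form the $7$-manifold
\[
Y=\bigl(M\times(-1,1)\bigr)\cup(D\times\R^m)
\]
by identifying $(e(x,y),t)$ with $((x,t),y)$ for $0\leq t<1$. We write $M=M\times\{0\}$ and $D=D\times\{0\}$. On the part of $Y$ where $y\in\R^m$ is defined, put $r=|y|$ and $u=y/r$.

\begin{lemma}\label{lem:ambient}
A neighbourhood of $M\cup D$ in $Y$ carries a $\Gtwo$-structure $\varphi$ with $\dd{*\varphi}=0$ and the following properties:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $\omega_M=\omega$, and $\D t(L)>0$ for every associative plane $L$ tangent to $M$;
\item $\varphi=\dd t\wedge\omega+\psi_+$ at the points of $\Sigma\times[0,\frac12]\subset D$;
\item no associative plane is tangent to $D$.
\end{enumerate}
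\end{lemma}

\begin{proof}
Let $\varphi_0=\dd t\wedge\omega+\psi_+$ on $M\times(-1,\frac12]$. On a Riemannian spin $7$-manifold, a compatible $\Gtwo$-structure is given by a unit section of the real spinor bundle, which has rank $8$. Since the spin structure extends and $\dim D\leq3$, the form $\varphi_0$ extends to a $\Gtwo$-structure on $Y$.

Condition (c) is empty for $k\leq2$. For $k=3$, isotropy shows that $\varphi_0$ vanishes on $TD$ along $\Sigma\times[0,\frac12]$. The associative planes have codimension $4$ in the Grassmannian of $3$-planes. By transversality, a small change of $\varphi_0$ away from $M\times(-1,\frac12]$ therefore achieves (c) for $\varphi_0$.

We now make $\Theta_0=*\varphi_0$ closed. Let $h$ be the Poincar\'e homotopy operator for the contraction $y\mapsto\tau y$, $0\leq\tau\leq1$. Every form in its image vanishes at the points where $y=0$. The pullback of $\Theta_0$ to $\{y=0\}$ is closed for reasons of dimension, so $\Theta_0-h\,\dd\Theta_0$ is closed. Choose a cutoff function $\chi_\delta(r)$, equal to $1$ for $r\leq\delta$ and to $0$ for $r\geq2\delta$, and put
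\[
\Theta_1=\Theta_0-\chi_\delta\,h\,\dd\Theta_0.
\]
This form is closed on $\{r<\delta\}$, equals $\Theta_0$ at the points of $D$, and differs from $\Theta_0$ by $O(\delta)$ on compact sets. The operator $h$ commutes with restriction to $M$, and $\Theta_0|_M=\frac12\omega^2$ is closed. Hence $\Theta_1|_M=\frac12\omega^2$.

Let $h'$ be the homotopy operator for $t\mapsto\tau t$ on $M\times(-1,1)$, and put $\Theta=\Theta_1-h'\dd\Theta_1$ there. This form is closed because $\Theta_1|_M$ is closed. It equals $\Theta_1$ at the points of $M$, and also wherever $r<\delta$. We may therefore extend it by $\Theta_1$ over $\{r<\delta\}$.

For small $\delta$ we have $\Theta=*\varphi$ near $M\cup D$, for a $\Gtwo$-structure $\varphi$ which equals $\varphi_0$ at the points of $D$ and is $O(\delta)$-close to it along $M$. This gives (b) and (c). The forms $\omega_M$ and $\omega$ are close and have the same square. Squaring is a local diffeomorphism at a nondegenerate $2$-form, so they are equal. Finally, $\dd\omega=f_\omega\psi_+$ is positive on the $\varphi_0$-associative planes tangent to $M$. By compactness it is positive on the $\varphi$-associative ones for small $\delta$, and \eqref{eq:DF} gives (a).
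\end{proof}

Fix such a $\varphi$. For a unit vector $u\in\R^m$ and a $3$-plane $L$ with orthonormal basis $(v_i)$, put
\[
Q(u,L)=\sum_{i=1}^3\bigl|\dd y(v_i)-\langle\dd y(v_i),u\rangle u\bigr|^2.
\]
This is nonnegative, and vanishes exactly when $\dd y(L)\subset\R u$. Applying \eqref{eq:chain} to $r=|y|$, we obtain
\begin{equation}\label{eq:Dr}
\D r(L)\geq\frac{Q(u,L)}r-C
\end{equation}
for all associative planes $L$ at points of a fixed compact neighbourhood of $D$ with $r>0$. The next lemma contains the essential use of isotropy.

\begin{lemma}\label{lem:Q}
Let $L$ be an associative plane at $x\in D$ and let $u\in\R^m$ be a unit vector. Then $Q(u,L)>0$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $L$ is annihilated by $\langle u,\dd y\rangle$;
\item $x\in\Sigma\times[0,\frac12]$, and $L$ is annihilated by $\cos\alpha\,\dd t+\sin\alpha\,\langle u,\dd y\rangle$ for some $0<\alpha\leq\pi/2$.
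\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\dd y(L)\subset\R u$. In case (i) it follows that $L\subset TD$, contrary to Lemma~\ref{lem:ambient}(c).

In case (ii) we may therefore assume $\alpha<\pi/2$. The space $L\cap\ker\dd y$ contains an orthonormal pair $v,w$. These vectors are also annihilated by $\dd t$, so they are tangent to $\Sigma$. By Lemma~\ref{lem:ambient}(b) and isotropy,
\[
\dd t(v\times w)=\varphi(\partial_t,v,w)=\omega(v,w)=0.
\]
Hence $\dd t$ vanishes on $L$. Since $\sin\alpha\neq0$, so does $\langle u,\dd y\rangle$, and we are back in case (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
We construct a hypersurface $S\cong M'$ in $Y$ to which Lemma~\ref{lem:convex} applies. It consists of a part of $M$, a thin tube around a part of $D$, and a neck joining them.

The neck is the inverse image under $(t,r)$ of a plane curve, parametrized by arc length, with
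\[
t'=\sin\alpha,\qquad r'=-\cos\alpha,\qquad \alpha'=\kappa\geq0,
\qquad 0\leq\alpha\leq\pi/2.
\]
Let $G(t,r)$ be the signed distance from this curve. Along the curve,
\[
\dd G=\cos\alpha\,\dd t+\sin\alpha\,\dd r,\qquad
\operatorname{Hess}G=-\kappa\,(\sin\alpha\,\dd t-\cos\alpha\,\dd r)^2,
\]
where the Hessian is taken in the Euclidean plane. Note that $\dd r=\langle u,\dd y\rangle$ is bounded on $Y$ near $D$. By \eqref{eq:chain} and \eqref{eq:Dr}, after enlarging $C$, we have $|\D t(L)|\leq C$ and
\begin{equation}\label{eq:DG}
\D G(L)\geq\cos\alpha\,\D t(L)+\sin\alpha\Bigl(\frac{Q(u,L)}r-C\Bigr)-C\kappa
\end{equation}
for associative planes $L$ tangent to the neck, as long as $0\leq t\leq\frac12$ and $r$ is small. The constant $C$ does not depend on the curve.

We begin with a small rotation. By Lemma~\ref{lem:ambient}(a) and compactness, there are $c_0>0$ and $0<\epsilon\leq\frac14$ such that
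\[
\cos\alpha\,\D t(L)-C\sin\alpha\geq2c_0
\]
whenever $t,r,\alpha\in[0,\epsilon]$ and $L$ is an associative plane annihilated by $\cos\alpha\,\dd t+\sin\alpha\,\langle u,\dd y\rangle$. Let the curve run along $t=0$ until $r=\epsilon$. Bend it over a length at most $\epsilon/2$, with a smooth bump function $\kappa\leq c_0/C$, to an angle $\alpha_0\in(0,\epsilon]$. Then continue along a straight line to a radius $r_1<\epsilon/2$, to be chosen below. Throughout this part $t\leq\epsilon$, and \eqref{eq:DG} gives $\D G(L)\geq c_0$.

Next we rotate from $\alpha_0$ to $\pi/2$. By Lemma~\ref{lem:Q}(ii) and compactness, there are $c_1,r_0>0$ such that $Q(u,L)\geq c_1$ for all associative planes tangent to the neck, provided that
\[
r\leq r_0,\qquad 0\leq t\leq\tfrac12,\qquad \alpha_0\leq\alpha\leq\pi/2.
\]
Choose a smooth nondecreasing function $\alpha(\vartheta)$ on an interval $[0,\ell]$, equal to $\alpha_0$ near $0$ and to $\pi/2$ near $\ell$, with slope at most $c_1\sin\alpha_0/(2C)$. This choice does not involve $r_1$. Starting from $r=r_1$, continue the curve by
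\[
\frac{\dd r}{\dd\vartheta}=-r\cos\alpha,\qquad
\frac{\dd t}{\dd\vartheta}=r\sin\alpha.
\]
Then $0<r\leq r_1$, $t\leq\frac14+\ell r_1$ and $r\kappa=\dd\alpha/\dd\vartheta$. If $r_1\leq r_0$ and $\ell r_1\leq\frac14$, inequality \eqref{eq:DG} gives
\[
\D G(L)\geq\frac{c_1\sin\alpha_0}{2r}-2C,
\]
which is positive for small $r_1$.

The curve ends in a segment of a line $r=r_2$, with $0<r_2\leq r_1$. We continue $S$ as the tube $\{r=r_2\}$ over the rest of $D$. By Lemma~\ref{lem:Q}(i), compactness and \eqref{eq:Dr}, the form $\D r$ is positive on the associative planes tangent to this tube when $r_1$ is small.

The hypersurface $S$ is smooth and diffeomorphic to $M'$, and it coincides with $M$ outside $\{r<\epsilon\}$. Its local defining functions $t$, $G$ and $r$ give the same unit normal on overlaps. By Lemma~\ref{lem:convex}, the form $\omega_S$ is definite.
\end{proof}

The estimate for the tube also applies to a closed core.

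\begin{proposition}\label{prop:twistor}
The twistor space of any closed oriented $4$-manifold $X$ carries a definite form.
\end{proposition}

\begin{proof}
Choose a metric on $X$. The total space of $\Lambda^2_-X$ has a $\Gtwo$-structure $\varphi_0$ which vanishes on the tangent spaces of the zero section \cite{BS}. Let $h$ be the homotopy operator for the contraction of the fibres. The restriction of $*\varphi_0$ to $X$ has top degree, so $*\varphi_0-h\,\dd{*\varphi_0}$ is closed. It equals $*\varphi_0$ at the points of $X$, and hence defines near $X$ a coclosed $\Gtwo$-structure with no associative plane tangent to $X$.

In local orthonormal trivializations of the bundle, \eqref{eq:Dr} and Lemma~\ref{lem:Q}(i) hold with $X$ in place of $D$. By Lemma~\ref{lem:convex}, the sphere bundle of sufficiently small radius carries a definite form. Reversing the orientation of $X$ gives the same result for $\Lambda^2_+X$.
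\end{proof}

\section{Isotropic lines in the complex projective space}\label{sec:lines}

Identify $\C^4$ with $\mathbb H^2$, let $j$ be the quaternionic structure, and consider the twistor fibration $\CP^3\to\mathbb{HP}^1$. The Fubini--Study form splits into horizontal and vertical parts, $\omega_{\mathrm{FS}}=\omega_h+\omega_v$. The homogeneous nearly K\"ahler structure is obtained by reversing the complex structure on the fibres and halving their metric; see \cite{ES,Tom,PT}. Its fundamental form
\[
\omega_{\mathrm{NK}}=\omega_h-\tfrac12\omega_v
\]
is definite and invariant under the transitive action of $\mathrm{Sp}(2)$.

\begin{proposition}\label{prop:lines}
The space $\CP^3$ contains arbitrarily many pairwise disjoint projective lines which are isotropic for $\omega_{\mathrm{NK}}$.
\end{proposition}

\begin{proof}
Let $V\subset\C^4$ be a complex $2$-plane with unitary basis $(v,w)$, and put $\tau=|\langle w,jv\rangle|$. This is the modulus of the standard complex symplectic form evaluated on $(v,w)$, so it does not depend on the unitary basis of $V$.

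Under the identification $T_{[v]}\CP^3=v^\perp$, the line $\mathbb P(V)$ has tangent space $\C w$, and the vertical space is $\C jv$. The vertical component of $w$ thus has length $\tau$. Since $[v]$ is an arbitrary point of $\mathbb P(V)$, it follows that
\[
\omega_{\mathrm{NK}}|_{\mathbb P(V)}
=\bigl(1-\tau^2-\tfrac12\tau^2\bigr)\,\omega_{\mathrm{FS}}|_{\mathbb P(V)}.
\]
Taking $w=\sqrt{2/3}\,jv+\sqrt{1/3}\,v'$, where $v'$ is a unit vector orthogonal to $v$ and $jv$, gives an isotropic line.

Its translates under $\mathrm{Sp}(2)$ are isotropic as well. As the action is transitive, almost every translate is transverse to any given finite union of lines, and therefore disjoint from it.
\end{proof}

\section{Simply connected spin 6-manifolds}\label{sec:topology}

Homology has integer coefficients unless otherwise stated. We use the following form of Wall's classification \cite[Theorem~5]{Wall}. A closed oriented simply connected spin $6$-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$, the lattice $\Lambda=H^2$, the cup form $\mu\colon\operatorname{Sym}^3\Lambda\to\Z$, and the linear form $p\colon\Lambda\to\Z$ given by the first Pontryagin class. These invariants satisfy
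\begin{equation}\label{eq:Wall}
\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad
p(x)\equiv4\mu(x,x,x)\pmod{24}.
\end{equation}
For the generator $x$ of $H^2(\CP^3)$ we have $\mu(x,x,x)=1$ and $p(x)=4$.

\begin{lemma}\label{lem:cubes}
If $(\mu,p)$ satisfies \eqref{eq:Wall}, there are $\ell_1,\dots,\ell_n$ generating $\Lambda^*$, with $n\geq1$, such that
\[
\mu(x,y,z)=\sum_i\ell_i(x)\ell_i(y)\ell_i(z),\qquad p=4\sum_i\ell_i.
\]
\end{lemma}

\begin{proof}
The pairs satisfying \eqref{eq:Wall} form a group which contains each $[\ell]=(\ell^3,4\ell)$, and $[-\ell]=-[\ell]$. We reduce $(\mu,p)$ to zero by subtracting such pairs. Fix a basis of $\Lambda$, with dual basis $(\varepsilon_a)$.

The pairs $[\varepsilon_a+\varepsilon_b+\varepsilon_c]$ remove the coefficients $\mu_{abc}$ with distinct indices. The pairs $[\varepsilon_a\pm\varepsilon_b]$ change $(\mu_{aab},\mu_{abb})$ by $(\pm1,1)$. These two coefficients have the same parity, so they can be removed next. The pairs $[\varepsilon_a]$ then remove the $\mu_{aaa}$.

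Now $\mu=0$, so $p$ is divisible by $24$, and $8[\ell]-[2\ell]=(0,24\ell)$ completes the reduction. Finally, adding $\pm\varepsilon_a$ and $0$ to the list ensures that it is nonempty and generates $\Lambda^*$.
\end{proof}

\begin{proposition}\label{prop:link}
Every closed simply connected spin $6$-manifold $M$ is obtained from a connected sum $Z$ of copies of $\CP^3$ by surgery on finitely many disjoint $2$-spheres. The result of such a surgery depends, up to diffeomorphism, only on the homology classes of the spheres.
\end{proposition}

\begin{proof}
We first remove the third homology. Let $0\neq x\in H_3(M)$. Since $M$ is simply connected, $x$ is spherical by the Hurewicz theorem, and it is represented by an embedded $3$-sphere by Whitney's theorem. The normal bundle is trivial because $\pi_2(\mathrm{SO}(3))=0$. Surgery gives a simply connected spin manifold $M_1$.

The trace $W$ has $H_3(W)=H_3(M)/\langle x\rangle$ and is obtained from $M_1$ by attaching a $3$-handle. Hence $H_3(M_1)$ injects into $H_3(M)/\langle x\rangle$. Either the rank of $H_3$ decreases, or it is unchanged and the order of the torsion subgroup decreases. After finitely many steps we reach a manifold $M_0$ with $H_3(M_0)=0$. Its homology is torsion-free by duality. Reversing the process, $M$ is obtained from $M_0$ by successive surgeries on $2$-spheres.

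Apply Lemma~\ref{lem:cubes} to the invariants of $M_0$, and let $Z$ be the connected sum of $n$ copies of $\CP^3$. Map $H_2(Z)=\Z^n$ onto $\Lambda^*$ by sending the $i$th generator to $\ell_i$. Represent a basis of the kernel by disjoint embedded $2$-spheres. Their normal bundles are trivial because $Z$ is spin. Let $Z_1$ be the result of surgery on them and let $W$ be the trace.

The manifold $Z_1$ is simply connected and spin. Since $W$ is obtained from $Z_1$ by attaching $4$-handles, $H_2(Z_1)=H_2(W)=\Lambda^*$. In particular, the homology of $Z_1$ is torsion-free. Each surgery lowers $b_2$ by one and the Euler characteristic by two, so $b_3(Z_1)=0$. A class $x\in\Lambda=H^2(W)$ restricts to $(\ell_1(x),\dots,\ell_n(x))\in H^2(Z)$. By bordism invariance of characteristic numbers, $Z_1$ has invariants $(\mu,p)$. Wall's theorem gives $Z_1\cong M_0$.

A $2$-sphere in a surgered manifold can be moved off the belt $3$-spheres by general position. All the surgeries can therefore be performed simultaneously in $Z$. Finally, $\pi_2(Z)=H_2(Z)$, homotopic embeddings of a closed surface in a $6$-manifold are isotopic, and $\pi_2(\mathrm{SO}(4))=0$. This proves the last assertion.
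\end{proof}

\begin{proposition}\label{prop:existence}
Every closed simply connected spin $6$-manifold $M$ carries a definite form.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_l\in H_2(Z)$ be the classes given by Proposition~\ref{prop:link}. Write each $v_a$ as a sum of $j_a\geq1$ classes of oriented lines in the summands of $Z$. A zero class is written as the sum of two lines with opposite orientations. By Proposition~\ref{prop:lines}, all these lines can be chosen isotropic and pairwise disjoint.

Form the connected sum $Z$ away from the lines, using Theorem~\ref{thm:surgery} with $D$ an interval. Orientations cause no difficulty, since $\CP^3$ has an orientation-reversing diffeomorphism. We obtain a definite form on $Z$ for which the lines are still isotropic.

Let $D_a$ be $S^3$ with $j_a$ disjoint open balls removed. Identify its boundary with the oriented lines whose sum is $v_a$, and frame them so that the trace is oriented. The obstruction to extending the spin structure lies in
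\[
H^2(D_a,\partial D_a;\Z_2)\cong H_1(D_a;\Z_2)=0.
\]
Theorem~\ref{thm:surgery}, with $D=\bigsqcup_aD_a$, gives a definite form on the resulting manifold $Z'$.

Relative to its boundary, $D_a$ consists of $j_a-1$ handles of index one and a single handle of index three. Thus the trace from $Z$ to $Z'$ is built from $1$-handles, followed by $3$-handles attached along spheres $S_1,\dots,S_l$. The sphere $S_a$ is homologous to $\partial D_a$ in the union of $Z\times[-1,0]$ and the $1$-handles.

In the level after the $1$-handles, choose disjoint circles, one for each $1$-handle, meeting its belt sphere transversally once and missing the other belt spheres. By general position they miss the $S_a$, so they survive in $Z'$. Frame each circle so that the spin structure of $Z'$ extends over the corresponding $2$-handle. Theorem~\ref{thm:surgery}, with $D$ a union of $2$-discs, gives a definite form on the surgered manifold $Z''$.

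We may attach the $2$-handles before the $3$-handles, and then they cancel the $1$-handles. Hence $Z''$ is obtained from $Z$ by surgery on disjoint spheres in the classes $v_1,\dots,v_l$. By Proposition~\ref{prop:link}, $Z''\cong M$.
\end{proof}

\section{From definite forms to coupled structures}\label{sec:normalize}

It remains to prescribe $f_\omega$. We show that this function can be lowered by a definite proportion, regardless of the size of the derivatives of $\omega$.

\begin{proposition}\label{prop:step}
There is a universal constant $\varepsilon_0>0$ with the following property. Let $\omega$ be a definite form on a closed $6$-manifold, let $0<\varepsilon\leq\varepsilon_0$, and let $q$ be a smooth function with $1\leq q\leq2$. Then there is a definite form $\omega'$ such that
\[
f_{\omega'}=e^{-\varepsilon^2q}f_\omega.
\]
\end{proposition}

We first record some linear algebra for the $\SU(3)$-structure of $\omega$. For $3$-forms $\rho$ near $\psi_+$, define
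\[
P(\rho)=\tfrac14\log\bigl(-\tfrac1{24}\tr K_\rho^2\bigr).
\]
This is a smooth $\SU(3)$-invariant function with $P(\psi_+)=0$. We write $P'_\rho$ for its differential at $\rho$, and $P'=P'_{\psi_+}$.

In the notation of \eqref{eq:split}, pair $2$-forms on $H$ by $A\wedge B=(A,B)\,\omega_H^2$. Computing $K_\rho$ on $e_1$ and $e_2$ gives
\begin{equation}\label{eq:Gram}
\rho=e^1\wedge A-e^2\wedge B
\quad\Longrightarrow\quad
e^{4P(\rho)}=(A,A)(B,B)-(A,B)^2.
\end{equation}
In particular, if $\sigma$ is an anti-self-dual form on $H$ with $(\sigma,\sigma)=-1$, then
\begin{equation}\label{eq:P}
P(\psi_++s\,e^1\wedge\beta_1)=\tfrac12\log(1+s),\qquad
P(\psi_++s\,e^1\wedge\sigma)=\tfrac14\log(1-s^2).
\end{equation}
Let $\mathsf L\colon\Lambda^2\to\Lambda^4$ be the isomorphism given by the wedge product with $\omega$. For a covector $\xi$ and a $3$-form $\gamma$, put $\mathsf S(\xi)\gamma=\xi\wedge\mathsf L^{-1}(\xi\wedge\gamma)$. For $\xi=|\xi|e^1$, equations \eqref{eq:split} and \eqref{eq:P} give
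\begin{equation}\label{eq:symbol}
\mathsf S(\xi)(e^2\wedge\sigma)=|\xi|^2e^1\wedge\sigma,\qquad
\mathsf S(\xi)\psi_-=|\xi|^2e^1\wedge\beta_1,\qquad
P'\bigl(\mathsf S(\xi)\psi_-\bigr)=\tfrac12|\xi|^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $f=f_\omega$, and fix a connection $\nabla$ preserving the $\SU(3)$-structure. For a large parameter $N$, use the scaled H\"older norms
\[
\|T\|_k=\sum_{i\leq k}N^{-i}\sup|\nabla^iT|+N^{-k-1/2}[\nabla^kT]_{1/2}.
\]
The letter $C$ and the symbols $O(\varepsilon^i)$ refer to universal constants. The constants in $O(N^{-1})$ may depend on all the data, and $N$ is chosen last. Notice that for a fixed smooth tensor $T$, the norm $\|T\|_k$ tends to $\sup|T|$ as $N\to\infty$.

\smallskip
\emph{The equation.}
For a $3$-form $\Gamma$ with $\|\Gamma\|_2\leq1$ and $N$ large, there is a unique form $\omega_\Gamma$ near $\omega$ with
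\[
\tfrac12\omega_\Gamma^2=\tfrac12\omega^2+N^{-2}\dd(f\Gamma).
\]
Its square is closed. The last term is $O(N^{-1})$ in the norm $\|\cdot\|_1$. Expanding the square root and differentiating, we find that $\omega_\Gamma=\omega+O(N^{-1})$ and
\[
f^{-1}\dd\omega_\Gamma=\psi_++\mathcal S\Gamma+O(N^{-1}),\qquad
\mathcal S\Gamma=N^{-2}\sum_{a,b}e^a\wedge\mathsf L^{-1}(e^b\wedge\nabla^2_{e_a,e_b}\Gamma),
\]
in the norm $\|\cdot\|_0$, where $(e_a)$ is an orthonormal frame. By Lemma~\ref{lem:definite}, on a ball of universal radius for $\|\Gamma\|_2$ the form $\omega_\Gamma$ is definite, and
\begin{equation}\label{eq:F}
\mathcal F(\Gamma):=\log(f_{\omega_\Gamma}/f)=P(\psi_++\mathcal S\Gamma)+\mathcal R(\Gamma).
\end{equation}
The remainder $\mathcal R$ is a smooth function of the $2$-jet of $\Gamma$. As a map from $\|\cdot\|_2$ to $\|\cdot\|_0$, it is $O(N^{-1})$ on this ball, together with its Fr\'echet derivative. We must solve $\mathcal F(\Gamma)=-\varepsilon^2q$.

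\smallskip
\emph{An approximate solution.}
Cover the manifold by open sets $U_0,\dots,U_6$, each a finite disjoint union of small contractible sets. For example, take for $U_j$ the union of the open stars of the barycentres of the $j$-simplices, in the barycentric subdivision of a fine triangulation. If these sets are small enough, there are functions $t_j$ on $U_j$ with
\[
3^j\leq|\dd t_j|\leq\tfrac{11}{10}\,3^j.
\]
On $U_j$, let $e^1_j,e^2_j,\sigma_j$ be as in \eqref{eq:symbol} for $\xi=\dd t_j$. Choose smooth functions $a_j$, compactly supported in $U_j$, with $\sum a_j^2=8q$. Put
\[
\Gamma_1=-\sum_j\frac{a_j\cos(Nt_j)}{|\dd t_j|^2}\,e^2_j\wedge\sigma_j,\qquad
W=\sum_ja_j\cos(Nt_j)\,e^1_j\wedge\sigma_j.
\]
By \eqref{eq:symbol}, $\mathcal S\Gamma_1=W+O(N^{-1})$. By \eqref{eq:P}, $P'(W)=0$, and the quadratic Taylor term $P_2$ of $P$ at $\psi_+$ satisfies $P_2(e^1_j\wedge\sigma_j)=-\frac14$. Hence
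\[
P_2(W)=-q+\sum_\theta c_\theta\cos(N\theta),
\]
where $\theta$ ranges over the phases $2t_j$ and $t_i\pm t_j$, $i<j$. Each $c_\theta$ is smooth, independent of $N$, universally bounded, and compactly supported in the domain of $\theta$. Our choice of the $t_j$ gives $1\leq|\dd\theta|\leq C$. We may thus define
\[
v=\sum_\theta\frac{2c_\theta\cos(N\theta)}{|\dd\theta|^2},\qquad
V=-\sum_\theta\frac{2c_\theta\cos(N\theta)}{|\dd\theta|^2}\,\mathsf S(\dd\theta)\psi_-.
\]
Then $\mathcal S(v\psi_-)=V+O(N^{-1})$, and \eqref{eq:symbol} gives $P'(V)+P_2(W)=-q$. For large $N$, the norms $\|\Gamma_1\|_2$, $\|v\|_2$, $\|W\|_0$ and $\|V\|_0$ are at most $C$. With $\rho_\varepsilon=\psi_++\varepsilon W+\varepsilon^2V$, Taylor's formula yields
\begin{equation}\label{eq:Taylor}
P(\rho_\varepsilon)=-\varepsilon^2q+O(\varepsilon^3),\qquad
P'_{\rho_\varepsilon}(\varepsilon W+2\varepsilon^2V)=-2\varepsilon^2q+O(\varepsilon^3)
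\end{equation}
in the norm $\|\cdot\|_0$. The form $\Gamma_*=\varepsilon\Gamma_1+\varepsilon^2v\psi_-$ is therefore an approximate solution.

\smallskip
\emph{The linearized equation.}
We look for a solution $\Gamma_*+\varepsilon w\Gamma_0$, where $w$ is a function and
\[
\Gamma_0=\Gamma_1+2\varepsilon v\psi_-+A\psi_-
\]
for a constant $A>0$. Consider the scalar operator
\[
\mathcal Lw=\varepsilon\,P'_{\rho_\varepsilon}\bigl(\mathcal S(w\Gamma_0)\bigr).
\]
By \eqref{eq:symbol}, the coefficient of the second derivatives in $\varepsilon^{-1}N^2\mathcal L$ is the quadratic form
\[
P'_{\rho_\varepsilon}\bigl(\mathsf S(\xi)\Gamma_0\bigr)\geq\bigl(\tfrac12A-C-CA\varepsilon\bigr)|\xi|^2.
\]
Fix a universal $A$, and then $\varepsilon_0$, so that this is at least $|\xi|^2$. For large $N$, the metric $N^2g$ is nearly Euclidean on unit balls. With respect to it, $\varepsilon^{-1}\mathcal L$ is uniformly elliptic and its coefficients have universally bounded H\"older norms.

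Since $\mathcal S\psi_-=0$, the second equation of \eqref{eq:Taylor} shows that the term of order zero is
\[
\mathcal L1=-2\varepsilon^2q+O(\varepsilon^3)+O(N^{-1})\leq-\varepsilon^2,
\]
for $\varepsilon_0$ small and $N$ large. The maximum principle gives $\sup|w|\leq\varepsilon^{-2}\sup|\mathcal Lw|$. By Schauder theory \cite[Chapter~6]{GT}, $\mathcal L$ is invertible and
\begin{equation}\label{eq:inverse}
\|w\|_2\leq C\bigl(\varepsilon^{-1}\|\mathcal Lw\|_0+\sup|w|\bigr)
\leq C\varepsilon^{-2}\|\mathcal Lw\|_0.
\end{equation}

\smallskip
\emph{The exact solution.}
Equations \eqref{eq:F} and \eqref{eq:Taylor} give
\[
\mathcal F(\Gamma_*+\varepsilon w\Gamma_0)=-\varepsilon^2q+E+\mathcal Lw+\mathcal Q(w),
\]
where $\|E\|_0\leq C\varepsilon^3+O(N^{-1})$ and $\mathcal Q(0)=0$. On the ball $\|w\|_2\leq\varrho\leq1$, the Lipschitz constant of $\mathcal Q$ is at most $C\varepsilon^2\varrho+O(N^{-1})$.

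By \eqref{eq:inverse}, $\|\mathcal L^{-1}E\|_2\leq C_1\varepsilon$ for a universal $C_1$ and large $N$. Take $\varrho=2C_1\varepsilon$. If $\varepsilon_0$ is small and $N$ is large, the map
\[
w\longmapsto-\mathcal L^{-1}\bigl(E+\mathcal Q(w)\bigr)
\]
has Lipschitz constant at most $\frac12$ on this ball and maps it into itself. Its fixed point is a $C^{2,1/2}$ solution of a smooth scalar equation of second order. The linearization at this solution is elliptic, since it differs from $\mathcal L$ by $O(\varepsilon^3)+O(N^{-1})$. Hence $w$ is smooth by elliptic regularity, and $\omega'=\omega_{\Gamma_*+\varepsilon w\Gamma_0}$ is the required form.
\end{proof}

We can now prove the remaining results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:normalize}]
Let $\omega$ be definite and let $F$ be a smooth positive function. Choose a constant $c$ so large that $\zeta=\log(f_\omega/F)+c$ is positive and $\max\zeta\leq2\min\zeta$. Put $q=\zeta/\min\zeta$, and choose an integer $n$ such that $\varepsilon^2=\min\zeta/n\leq\varepsilon_0^2$.

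Since $\varepsilon_0$ is universal, we may apply Proposition~\ref{prop:step} $n$ times with the same $q$ and $\varepsilon$. The resulting definite form $\omega'$ has $f_{\omega'}=e^{-\zeta}f_\omega=e^{-c}F$. Replacing $\omega'$ by $\lambda^2\omega'$ divides this function by $\lambda$, so the choice $\lambda=e^{-c}$ gives $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:existence} shows that (i) implies (ii), and Theorem~\ref{thm:normalize} that (ii) implies (iii). Finally, (iii) implies (i) because $\SU(3)$ is simply connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The fundamental form of a coupled structure is definite, and so is its negative, which induces the opposite orientation. The first two assertions thus follow from Theorem~\ref{thm:surgery} with $D$ an interval, Proposition~\ref{prop:twistor} and Theorem~\ref{thm:normalize}. Every finitely presented group is the fundamental group of a closed oriented $4$-manifold, and hence of its twistor space.

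For the last assertion, choose a coupled structure with $\dd\omega=3\psi_+$. The $\Gtwo$-structure on the cone is then $\dd(r^3\omega/3)$. As in \cite{FFR}, the form $\varphi=\dd t\wedge\omega+\psi_+$ on $S^1\times M$ satisfies $\dd\varphi=-3\,\dd t\wedge\varphi$.
\end{proof}

\section{Final remarks}\label{sec:final}

Formula \eqref{eq:Gram} indicates why we use surgery to construct definite forms, and oscillations only to normalize them. Under a rapid oscillation in the direction $e^1$ that keeps $\omega^2$ closed, $\dd\omega/f_\omega$ takes to leading order the form $e^1\wedge A-e^2\wedge\beta_2$, with $A$ primitive on $H$. Write $A=a_1\beta_1+a_2\beta_2+A_-$, where $A_-$ is anti-self-dual. This form is of the required type exactly when
\[
a_1>\sqrt{-(A_-,A_-)}.
\]
The inequality defines a proper convex cone. Averages of such oscillations therefore remain in it, and the ampleness hypothesis of convex integration fails.

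The question in the Introduction cannot be answered negatively by an obstruction that applies to all aspherical manifolds, as it can for positive scalar curvature on the torus. Indeed, the Iwasawa manifold is aspherical and carries a coupled structure \cite{FR}. We do not know whether $T^6$ carries a definite form.

Finally, a supersymmetric vacuum without localized sources requires a Bianchi identity in addition to the coupled condition \cite{LT}. Theorem~\ref{thm:main} shows that the torsion condition places no restriction on the topology of a closed simply connected spin $6$-manifold. We make no claim about the Bianchi identity.

\end{document}
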